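\documentclass[12pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{A Short Proof of Complete Reducibility for Heisenberg
Vertex Algebras in Prime Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Mu constructed a family of simple quotients of Heisenberg vertex
algebras in prime characteristic and proved that every module for such a
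quotient is a direct sum of copies of the adjoint module. We give a short,
self-contained proof of this theorem over an arbitrary field of prime
characteristic. The main step is an induction, based on a single commutation
relation, which shows that each module is generated by its vacuum vectors.
\end{abstract}

\section{Introduction}

Heisenberg algebras supply some of the first examples of vertex algebras
(see \cite{B}, \cite{FLM}, \cite{LL}). In characteristic zero their
representation theory rests on an algebraic Stone--von Neumann theorem: at
nonzero level, a module satisfying a suitable finiteness condition is a direct
sum of Fock spaces (see \cite[Theorem 1.7.3]{FLM}, \cite[Lemma 9.13]{Kac}).

In prime characteristic, Dong and Ren developed the general representation
theory of vertex operator algebras in \cite{DR}. Li and Mu treated the
Heisenberg case in \cite{LM}, and the affine and Virasoro cases were studied by
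Arakawa and Wang in \cite{AW} and by Jiao, Li and Mu in \cite{JLM}. Griffin has
recently given criteria for the complete reducibility of $\BN$-graded modules
in \cite{G}, where he notes that few simple rational vertex operator algebras
are known in prime characteristic. The algebras of Li and Mu are among them,
and for these algebras complete reducibility holds without any grading.

The purpose of this paper is to simplify the proof of that result. Let $\BF$ be
a field of characteristic $p>0$, and let $\fh$ be a finite-dimensional
$\BF$-space with a non-degenerate symmetric bilinear form. For
$\ell\in\BF^\times$ and $\lambda\in\fh^*$, let $L_{\hh}(\ell,0,\lambda)$ be the
quotient of the Heisenberg vertex algebra $V_{\hh}(\ell,0)$ by the
$\hh$-submodule $J(\ell,\lambda)$ generated by
\begin{equation}\label{eq:J}
 u(-np)\1,\qquad \bigl(u(-n)^p-\delta_{n,1}\lambda(u)^p\bigr)\1
 \qquad\text{for } u\in\fh,\ n\ge1.
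\end{equation}
(In \cite{LM} the parameter is a functional on $\fh\otimes t^{-1}\BF[t^{-1}]$
vanishing on $\fh\otimes t^{-n}$ for $n\ge2$. We identify it with
$u\mapsto\lambda(u(-1))$.) The main theorem of Li and Mu
\cite[Theorem 5.8]{LM} says that all modules for the vertex algebra
$L_{\hh}(\ell,0,\lambda)$ are completely reducible, and that each irreducible
one is isomorphic to the adjoint module.

Their proof, the only one known to us, adapts the argument of \cite{FLM}. It
establishes the irreducibility of a truncated Fock space through tensor
products, and then the existence of vacuum vectors. It next proves a Poincar\'e
lemma for truncated polynomials, checks that the obstruction to integration
peculiar to characteristic $p$ vanishes, and integrates in order to lift a
vacuum vector from a quotient module.

We replace these steps by one observation. If $[a,b]=1$ and $a^{k+1}w=0$, then
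\[
 kw=(kw-baw)+b(aw),
\]
and both $kw-baw$ and $aw$ are killed by $a^k$. When $a^p=0$, only the values
$0<k<p$ are needed, so we can divide by $k$. Induction then shows that a module
is generated by its vacuum vectors (Lemma \ref{lem:key}), and both
irreducibility and complete reducibility follow. We also obtain the fact that
$J(\ell,\lambda)$ is an ideal by recognizing it as an annihilator, which avoids
computing with divided powers of the translation operator. Since we use dual
bases where \cite[Proposition 4.6]{LM} uses an orthonormal basis over an
algebraically closed field, the proof covers every $\BF$ and every form,
including alternating forms in characteristic $2$.

The ingredients have classical precedents. For finitely many pairs of
operators, Lemma \ref{lem:key} is essentially the generation statement in
Cartier descent, which Katz proves with a projector and a Taylor formula
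\cite[Theorem 5.1]{Katz}. Our induction needs neither. It is a variant of the
degree-lowering argument for a derivation $D$ with $D^p=0$ and $Dx=1$ (see
\cite[Theorem 27.3]{Mat}), carried out with the Euler operator $ba$, which is
familiar from the usual proof of Kashiwara's equivalence for $D$-modules. The
reduction from vertex algebra modules to $\hh$-modules is that of \cite{LM},
and the two formulas of Lemma \ref{lem:fields} appear in \cite[Section 5]{LM}
and \cite[Section 2.3]{AW}. We prove all of these statements in the form in
which we use them.

Section 2 fixes the notation. Section 3 contains the induction and its
consequences for $\hh$-modules. In Section 4 we pass to vertex algebras and
deduce the main theorem.

\section{Basics}

Here we collect the definitions and the two standard identities that will be
used. From now on $\BF$ is any field of characteristic $p>0$.

Vertex algebras and their modules are defined by the Jacobi identity as in
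\cite{LL}, with binomial coefficients read in $\BF$. Modules are not assumed to
be graded. For a module $W$ over a vertex algebra $V$ and for $v\in V$, write
$Y_W(v,x)=\sum_{n\in\BZ}v_nx^{-n-1}\in\Hom(W,W((x)))$. Taking residues in the
Jacobi identity gives the commutator and iterate formulas
\begin{align}
 [v_m,v'_n]&=\sum_{i\ge0}\binom mi (v_iv')_{m+n-i},\label{eq:comm}\\
 Y_W(v_mv',x)&=\sum_{i\ge0}\binom mi
 \Bigl((-x)^i\,v_{m-i}Y_W(v',x)-(-x)^{m-i}\,Y_W(v',x)v_i\Bigr)\label{eq:iter}
\end{align}
for $v,v'\in V$ and $m,n\in\BZ$. An \emph{ideal} of $V$ is a subspace $I$ such
that $v_mv'\in I$ for all $m$ whenever $v$ or $v'$ lies in $I$. A $V/I$-module
is the same as a $V$-module $W$ with $Y_W(v,x)=0$ for all $v\in I$.

Let $\fh$ be a finite-dimensional vector space with a non-degenerate symmetric
bilinear form $\langle\cdot,\cdot\rangle$. Write $u(n)=u\otimes t^n$. The Lie
algebra $\hh=\fh\otimes\BF[t,t^{-1}]\oplus\BF\bk$ has $\bk$ central and
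\[
 [u(m),u'(n)]=m\langle u,u'\rangle\delta_{m+n,0}\bk
 \qquad\text{for }u,u'\in\fh,\ m,n\in\BZ.
\]
An $\hh$-module has \emph{level} $\ell$ if $\bk$ acts as $\ell$. It is
\emph{restricted} if each vector is killed by $\fh\otimes t^n$ for all large
$n$.

Fix $\ell\in\BF^\times$, and let $V=V_{\hh}(\ell,0)$ be the universal
$\hh$-module of level $\ell$ generated by a vector $\1$ with
$(\fh\otimes\BF[t])\1=0$. By the Poincar\'e--Birkhoff--Witt theorem, $V$ is the
symmetric algebra of $\fh\otimes t^{-1}\BF[t^{-1}]$, on which the $u(-n)$ with
$n\ge1$ act by multiplication. The \emph{Heisenberg vertex algebra} is $V$ with
its standard vertex algebra structure, which has vacuum $\1$ and
$Y(u(-1)\1,x)=\sum_{n\in\BZ}u(n)x^{-n-1}$ (see \cite[Chapter 6]{LL}, and
\cite{AW}, \cite{LM} for characteristic $p$). We identify $u\in\fh$ with
$u(-1)\1$.

\begin{lemma}\label{lem:dict}
Setting $u(n)=u_n$ makes each $V$-module a restricted $\hh$-module of level
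$\ell$. An $\hh$-submodule of a $V$-module is a $V$-submodule, and an
$\hh$-homomorphism between $V$-modules is a $V$-homomorphism.
\end{lemma}

\begin{proof}
For $u,u'\in\fh$ and $i\ge0$ we have
$u_iu'=\delta_{i,1}\ell\langle u,u'\rangle\1$, so the first assertion follows
from \eqref{eq:comm}. The space $V$ is spanned by the vectors
$v=u^{(1)}(-n_1)\cdots u^{(r)}(-n_r)\1$. By \eqref{eq:iter} and induction on
$r$, the coefficients of $Y_W(v,x)$ preserve $\hh$-submodules and commute with
$\hh$-homomorphisms.
\end{proof}

\section{Representations of the Heisenberg algebra}

This section proves complete reducibility at the level of $\hh$-modules. The
following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $a_s,b_s$ $(s\in S)$ be linear operators on a vector space $W$ such that
\[
 [a_s,a_r]=0,\qquad [a_s,b_r]=\delta_{s,r},\qquad a_s^p=0
 \qquad\text{for }r,s\in S,
\]
and suppose that each vector is killed by all but finitely many $a_s$. Then $W$
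is generated under the operators $b_s$ by the subspace
$\Omega_W=\bigcap_{s\in S}\ker a_s$.
\end{lemma}

\begin{proof}
For $w\in W$, let $d_s(w)$ be the least $k\ge0$ with $a_s^{k+1}w=0$. Then
$d_s(w)<p$, and the sum $d(w)=\sum_s d_s(w)$ is finite. We show by induction on
$d(w)$ that $w$ lies in the subspace generated by $\Omega_W$.

If $d(w)=0$, then $w\in\Omega_W$. Otherwise choose $s$ with $k=d_s(w)>0$, and
put
\[
 w'=a_sw,\qquad w''=kw-b_sa_sw.
\]
Then $a_s^kw'=0$. From $a_s^kb_s=b_sa_s^k+ka_s^{k-1}$ we also get
$a_s^kw''=-b_sa_s^{k+1}w=0$. For $r\ne s$, the operator $a_r$ commutes with
$a_s$ and $b_s$, so $d_r(w')$ and $d_r(w'')$ are at most $d_r(w)$. Hence
$d(w')$ and $d(w'')$ are less than $d(w)$. Since $0<k<p$, we have
$w=k^{-1}(w''+b_sw')$, and the induction hypothesis applies to $w'$ and $w''$.
\end{proof}

Fix $\lambda\in\fh^*$, and let $Z\subset U(\hh)$ be the set of elements
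\begin{equation}\label{eq:Z}
 u(np),\qquad u(n)^p-\delta_{n,-1}\lambda(u)^p
 \qquad\text{for }u\in\fh,\ n\in\BZ.
\end{equation}
They are central: the bracket $[u(np),u'(m)]$ is a multiple of $p$, and so is
$[u(n)^p,u'(m)]=p\,u(n)^{p-1}[u(n),u'(m)]$. Applied to $\1$, those with $n\ge0$
give zero and those with $n<0$ give the vectors \eqref{eq:J}. Therefore
\begin{equation}\label{eq:JZ}
 J:=J(\ell,\lambda)=\sum_{z\in Z}zV.
\end{equation}
Put $L=L_{\hh}(\ell,0,\lambda)=V/J$. This is a restricted $\hh$-module of level
$\ell$ annihilated by $Z$.

\begin{theorem}\label{th:lie}
The $\hh$-module $L$ is irreducible, and every restricted $\hh$-module of level
$\ell$ annihilated by $Z$ is a direct sum of copies of $L$.
\end{theorem}

\begin{proof}
Choose dual bases $\{\alpha^{(i)}\}$ and $\{\beta^{(i)}\}$ of $\fh$. Let $S$ be
the set of pairs $s=(i,n)$ with $1\le i\le\dim\fh$, $n\ge1$ and $p\nmid n$, and
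put
\[
 a_s=(\ell n)^{-1}\alpha^{(i)}(n),\qquad b_s=\beta^{(i)}(-n).
\]
On any restricted module $W$ of level $\ell$ annihilated by $Z$, these
operators satisfy the hypotheses of Lemma \ref{lem:key}. Thus $\Omega_W$
generates $W$. As all $u(np)$ act as zero, $\Omega_W$ is the space of
\emph{vacuum vectors}, that is, of vectors killed by $\fh\otimes\BF[t]$.

By \eqref{eq:JZ}, $J$ is the ideal of the symmetric algebra $V$ generated by
the elements $u(-np)$ and $(u(-n)-\delta_{n,1}\lambda(u))^p$ for $u\in\fh$,
$n\ge1$. Since the $p$-th power map is additive, it suffices to take $u$ among
the $\beta^{(i)}$. Hence
\[
 L=\BF[y_s\mid s\in S]\big/(y_s^p-c_s\mid s\in S),
 \qquad c_{(i,n)}=\delta_{n,1}\lambda(\beta^{(i)})^p,
\]
where $b_s$ acts as multiplication by $y_s$ and $a_s$ as
$\partial/\partial y_s$. The monomials with all exponents less than $p$ form a
basis of $L$. A combination of them is killed by $\partial/\partial y_s$ only
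if it does not involve $y_s$. So $\Omega_L=\BF\1\ne0$. Any nonzero submodule of
$L$ is generated by its vacuum vectors, so it contains $\1$ and equals $L$.
This proves irreducibility.

Now let $W$ be any module as above and let $0\ne w\in\Omega_W$. The universal
property of $V$ gives a homomorphism $V\to W$ with $\1\mapsto w$, and it kills
$J$ by \eqref{eq:JZ}. Thus $U(\hh)w\simeq L$. Since $\Omega_W$ generates $W$,
the module $W$ is a sum of irreducible submodules isomorphic to $L$, and hence
a direct sum of some of them.
\end{proof}

\section{Simple Heisenberg vertex algebras and their modules}

To apply Theorem \ref{th:lie}, we must show that $Z$ annihilates every module
for the vertex algebra $L$. The reason is that the elements \eqref{eq:Z} are
the coefficients of the vertex operators of certain vectors in $J$.

\begin{lemma}\label{lem:fields}
For any $V$-module $W$ and any $u\in\fh$,
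\[
 Y_W(u(-p)\1,x)=\sum_{n\in\BZ}u(np)x^{-p(n+1)},\qquad
 Y_W(u(-1)^p\1,x)=\sum_{n\in\BZ}u(n)^px^{-p(n+1)}.
\]
\end{lemma}

\begin{proof}
Since $(1-y)^{-p}=(1-y^p)^{-1}$ in $\BF[[y]]$, the coefficient
$(-1)^i\binom{-p}{i}$ is $1$ if $p\mid i$ and $0$ otherwise. Also $(-1)^p=-1$
in $\BF$. The first formula is therefore \eqref{eq:iter} with $v=u$, $m=-p$ and
$v'=\1$.

For the second, put $u^+(x)=\sum_{n<0}u(n)x^{-n-1}$ and
$u^-(x)=\sum_{n\ge0}u(n)x^{-n-1}$. On $\Hom(W,W((x)))$, let $A$ be left
multiplication by $u^+(x)$ and let $B$ be right multiplication by $u^-(x)$.
These operators commute, and \eqref{eq:iter} with $m=-1$ reads
$Y_W(u(-1)v',x)=(A+B)Y_W(v',x)$. Hence
\[
 Y_W(u(-1)^p\1,x)=(A+B)^p1_W=(A^p+B^p)1_W=u^+(x)^p+u^-(x)^p.
\]
The coefficients of $u^+(x)$ commute with one another, as do those of $u^-(x)$,
so both $p$-th powers can be taken term by term.
\end{proof}

Let $G\subset J$ be the set of vectors $u(-p)\1$ and $(u(-1)^p-\lambda(u)^p)\1$
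for $u\in\fh$. By Lemma \ref{lem:fields}, on any $V$-module $W$ the operators
$g_n$ with $g\in G$, $n\in\BZ$ span the same space as the operators
\eqref{eq:Z}. In particular,
\begin{equation}\label{eq:GZ}
 ZW=0\quad\Longleftrightarrow\quad Y_W(g,x)=0\ \text{ for all }g\in G.
\end{equation}

\begin{proposition}\label{prop:ideal}
The subspace $J$ is an ideal of $V$, so that $L$ is a vertex algebra.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dict}, $L$ is a $V$-module. Its annihilator
$I=\{v\in V\mid Y_L(v,x)=0\}$ is an ideal by \eqref{eq:iter}. If $v\in I$, then
$v+J=v_{-1}(\1+J)=0$, so $I\subset J$. Conversely, $G\subset I$ by
\eqref{eq:GZ}, and by \eqref{eq:JZ} the space $J$ is spanned by the vectors
$g_nv$ with $g\in G$, $n\in\BZ$, $v\in V$. Thus $J=I$.
\end{proof}

The theorem of Li and Mu now follows.

\begin{theorem}\label{th:main}
Let $\BF$ be any field of characteristic $p>0$, let $\ell\in\BF^\times$, and
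let $\lambda\in\fh^*$. The adjoint module of $L=L_{\hh}(\ell,0,\lambda)$ is
irreducible, and every $L$-module is a direct sum of copies of it. In
particular, all $L$-modules are completely reducible, and $L$ has exactly one
irreducible module up to isomorphism.
\end{theorem}

\begin{proof}
The adjoint module is irreducible already over $\hh$, by Theorem \ref{th:lie}.
Let $W$ be an $L$-module, regarded as a $V$-module. It is a restricted
$\hh$-module of level $\ell$, and $ZW=0$ by \eqref{eq:GZ} because $G\subset J$.
By Theorem \ref{th:lie}, $W$ is a direct sum of $\hh$-submodules isomorphic to
$L$. By Lemma \ref{lem:dict}, these are $L$-submodules isomorphic to the
adjoint module.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:lie} does not depend on the values of the scalars
by which the central elements $u(-np)$ $(n\ge0)$ and $b_s^p$ act. It therefore
also shows that a restricted $\hh$-module of nonzero level is completely
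reducible if $u(np)$ and $u(n)^p$ act as zero for $n\ge1$ and those central
elements are simultaneously diagonalizable. This is \cite[Theorem 4.8]{LM},
with the semisimplicity hypothesis read as it is used in the proof given there.
\end{remark}

\end{document}
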